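\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Coker}{Coker}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
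\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Lt}{\otimes^{\mathbf L}}

\begin{document}

\title{A principal ideal theorem for the non-Gorenstein locus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} Let $R$ be a Cohen--Macaulay local ring of embedding codimension $c$ in which $c!$ is invertible. We prove that every minimal prime of the trace of the canonical module has height at most $c+2$. The bound is attained by a Hibi ring for each $c\geq 2$. It holds for perfect ideals of grade $c$ in arbitrary Noetherian rings in which $c!$ is invertible, and it persists under every Noetherian base change. We also prove that a Noetherian local ring of codepth $c$ and depth at least $c+3$ is parafactorial when $c!$ is invertible, in equal or mixed characteristic.

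\section{Introduction}

Let $R$ be a Cohen--Macaulay local ring with canonical module $\omega_R$. The primes at which $R$ fails to be Gorenstein are those containing $\tr(\omega_R)$, the ideal generated by the images of all homomorphisms $\omega_R\to R$; see \cite[Lemma 2.1]{HHS}. Herzog, Mohammadi and Page \cite{HMP} took the height of this ideal as a measure of the non-Gorenstein locus. They found that the dimension says little about it: whenever $4\leq a<b$, some Hibi ring of dimension $b$ has a canonical trace of height $a$. Here we show that the height is governed by the embedding codimension $c=\edim R-\dim R$. If $R$ is not Gorenstein and its residue characteristic is zero or larger than $c$, then
\begin{equation}\label{main}
\height\tr(\omega_R)\leq c+2.
\end{equation}
In other words, such a ring is Gorenstein as soon as it is Gorenstein in codimension $c+2$. The multiplicity, the type and the number of equations play no role, and $R$ need not be graded or reduced.

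\smallskip

\noindent{\bf 1.1. Perfect ideals.} For $c=2$, inequality (\ref{main}) follows from the Hilbert--Burch theorem and the bound of Eagon and Northcott \cite{EN} for ideals of minors. Huneke and Ulrich \cite{HU} obtained the bound $4$ for rings in the linkage class of a complete intersection. Both arguments rest on a structure theory for the defining ideal, and no such theory is available in general.

Our main result, Theorem~\ref{thm:perfect}, has the generality of Krull's principal ideal theorem. Let $I$ be a perfect ideal of grade $c$ in any Noetherian ring $S$, and put $R=S/I$ and $\omega=\Ext^c_S(R,S)$. Then, for \emph{every} Noetherian $R$-algebra $T$ in which $c!$ is invertible, all minimal primes of $\tr(\omega)T$ have height at most $c+2$. Neither $S$ nor $T$ has to be Cohen--Macaulay. Thus a subvariety which meets the non-Gorenstein locus meets it in codimension at most $c+2$. Another consequence is that in a flat family of finite subschemes of affine $c$-space, over any such base, the non-Gorenstein fibers occur in codimension at most $c+2$ if they occur at all; see Corollary~\ref{cor:family}. To our knowledge, Theorem~\ref{thm:perfect} and Corollary~\ref{cor:family} are new in every characteristic.

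\smallskip

\noindent{\bf 1.2. Local Picard groups.} A local ring of depth at least $2$ is parafactorial if all line bundles on its punctured spectrum are trivial. Grothendieck \cite[XI, 3.13]{SGA2} proved this for complete intersections of dimension at least $4$. In characteristic zero, Ogus \cite{Og} and Hartshorne and Ogus \cite{HO} established parafactoriality for rings of small embedding codimension under suitable hypotheses, and derived criteria for the factorial and Gorenstein properties. For Cohen--Macaulay rings of dimension at least $c+3$ which are essentially of finite type over a field of characteristic zero, the results of Dao and Takagi \cite{DT} imply that the local Picard group is torsion, and torsion is accessible by the connectedness theorem of Faltings \cite{Fa}. For these rings (\ref{main}) should therefore be regarded as known in substance, although we have not seen it stated. For \'etale methods in the projective case see Lyubeznik \cite[\S 11]{Ly}.

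In Theorem~\ref{thm:pic} we prove that an arbitrary Noetherian local ring with
\[
2\depth R\geq \edim R+3
\]
is parafactorial, provided that its residue characteristic is zero or larger than the codepth $\edim R-\depth R$. There is no condition on the singularities of the punctured spectrum, and mixed characteristic, ramified or not, is allowed. In codepth one this is Grothendieck's theorem for hypersurfaces. Corollary~\ref{cor:samuel} gives the corresponding extension of his solution of Samuel's conjecture on factorial rings.

Both theorems come from a property of the derived self-intersection $R\Lt_SR$. It is a thickening of $R$ which is nilpotent of order $c+1$, so a truncated logarithm turns its line bundles into classes in coherent cohomology. These vanish for reasons of depth. Self-intersections were used to study Picard groups numerically by Arrondo and Caravantes \cite{ArC}, and the behavior of bundles on derived self-intersections was studied by Arinkin and C\u ald\u araru \cite{AC}.

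\smallskip

\noindent{\bf 1.3. Normal graded rings and Hibi rings.} In residue characteristic $0<p\leq c$ we prove less: the local Picard group is annihilated by an explicit power of $p$. We do not know whether (\ref{main}) always holds for these primes. In the last section we show that it does for normal graded algebras over a perfect field (Theorem~\ref{thm:graded}) and for normal affine semigroup rings over any field (Corollary~\ref{cor:toric}). Hibi rings show that the bounds are sharp, and Corollary~\ref{cor:triples} lists the possible values of dimension, codimension and height.

\section{Line bundles on a self-intersection}

This section contains the tool on which the next two are based. All rings are commutative. We identify a simplicial abelian sheaf $\cY$ with its normalized complex, so that $\pi_i\cY=H_i(\cY)$, and we write $H^i(U,\cY)=\Hom(\ZZ,\cY[i])$ for its hypercohomology. Tensor products and powers of simplicial objects are taken degree by degree.

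We need the following case of Quillen's convergence theorem.

\begin{Lemma}[{\cite[Theorem 6.12]{Qu}}]\label{lem:quillen}
Let $J$ be a simplicial ideal in a simplicial ring $B$. Suppose that each $B_k$ is a localization of a polynomial ring over some ring, and that $J_k$ is generated by the variables. If $\pi_0J=0$, then $\pi_i(J^r)=0$ for all $i<r$.
\end{Lemma}

Fix an integer $c\geq0$, a scheme $U$ with structure sheaf $\cO$, and a positive divisor $m$ of $c!$ such that $c!/m$ is invertible on $U$. We set $w=m^2$. The main case is $w=1$.

Suppose that $1\to\cH\to\cG\to\ZZ\to0$ is an exact sequence of abelian sheaves on $U$, with $\cH$ and $\cG$ written multiplicatively. Let $\cP\subset\cG$ be the preimage of $1\in\ZZ$. If $\cH$ acts on a sheaf $\cY$, we denote by $\cP\times^{\cH}\cY$ the quotient of $\cP\times\cY$ by the relation $(eh,y)\sim(e,hy)$. Each local section of $\cP$ identifies it with $\cY$.

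\begin{Lemma}\label{lem:log}
Let $\cC=\cO\oplus\cN$ be a sheaf of simplicial $\cO$-algebras, where $\cN$ is a simplicial ideal with $\cN^{c+1}=0$ and $H^1(U,\cN)=0$. Let $\chi\colon\cH\to1+\cN$ be a homomorphism of simplicial sheaves of groups, $\cH$ being simplicially constant. Put $\cC'=\cP\times^{\cH}\cC$, where $h$ acts as multiplication by $\chi(h)^w$. Then $\cC'\cong\cC$ in the derived category of $\cO$-modules.
\end{Lemma}

\begin{proof}
Consider the maps
\[
\lambda(1+x)=m\sum_{i=1}^c\frac{(-1)^{i-1}x^i}{i},\qquad
\eta(x)=\sum_{i=0}^c\frac{(mx)^i}{i!}.
\]
Their coefficients lie in $\ZZ[m/c!]$. The usual identities for the logarithm and the exponential hold in $\QQ[x,y]/(x,y)^{c+1}$, and hence over $\ZZ[m/c!]$. It follows that $\lambda\colon1+\cN\to\cN$ and $\eta\colon\cN\to1+\cN$ are homomorphisms, and that $\eta\lambda(u)=u^w$. Thus $\chi^w$ factors through the additive group $\cN$.

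Push out the extension $\cG$ along $\chi^w$ to obtain
\[
1\longrightarrow 1+\cN\longrightarrow\cE\longrightarrow\ZZ\longrightarrow0.
\]
The class of this extension comes from $H^1(U,\cN)=0$. So $\cE\to\ZZ$ has a section in the derived category of abelian sheaves. This means that there is a map of complexes $\cY\to\cE$ whose composite with $\cE\to\ZZ$ is a quasi-isomorphism. After truncation we may assume that $\cY$ lies in nonnegative homological degrees. By the Dold--Kan correspondence we then regard $\cY\to\cE$ as a map of simplicial abelian sheaves.

Let $\cX\subset\cY$ be the preimage of $1\in\ZZ$. Each stalk of $\cX$ is a translate of the acyclic simplicial group $\ker(\cY\to\ZZ)$, so it is a contractible simplicial set. The preimage of $1$ in $\cE$ is $\cP\times^{\cH}(1+\cN)$, which is contained in $\cC'$ and consists of generators of this locally free $\cC$-module of rank one. We obtain a map $\sigma\colon\cX\to\cC'$ and two maps of simplicial $\cC$-modules
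\[
\cC\longleftarrow\cC\otimes_\ZZ\ZZ[\cX]\longrightarrow\cC',
\]
which send $b\otimes x$ to $b$ and to $b\sigma(x)$, respectively. The first is a quasi-isomorphism because the stalks of $\cX$ are contractible. On a stalk, choose a vertex of $\cX$. It gives a section of the first map, and the composite of this section with the second map is an isomorphism. Hence the second map is a quasi-isomorphism as well.
\end{proof}

The next theorem says that the two pullbacks of a line bundle to the derived self-intersection agree.

\begin{Theorem}\label{thm:key}
Let $R=S/I$ have a resolution $F$ of length at most $c$ by finitely generated free $S$-modules. Let $L$ be a line bundle on an open subset $W\subset\Spec R$, and let $f\colon U\to W$ be a morphism. Assume that
\[
H^i(U,\cO)=0\quad\text{for } 1\leq i\leq c+1.
\]
Let $M$ be an $R$-module whose sheaf restricts to $L^w$ on $W$, and let $G$ be a free resolution of $M$ over $S$. Then
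\[
G\otimes_Sf^*L^{-w}\cong F\otimes_S\cO
\]
in the derived category of $\cO$-modules.
\end{Theorem}

\begin{proof}
Since $F$ has length at most $c$, the hypothesis gives
\begin{equation}\label{H1}
H^1(U,F\otimes_S\cO)=0.
\end{equation}
Let $\cR=f^{-1}\cO_W$ and $\cL=f^{-1}L$ be the inverse images as sheaves. Choose an open cover $\{U_a\}$ of $U$ and generators $s_a$ of $\cL$ on $U_a$. Let $\cG$ be the direct sum of the constant sheaves $\ZZ$ on the $U_a$, extended by zero, with generators $e_a$. Define $\cG\to\ZZ$ by $e_a\mapsto1$, and let $\cH$ and $\cP$ be as above. The stalks of $\cH$ are free abelian groups. The rule $e_a\mapsto s_a$ defines a homomorphism $\rho\colon\cH\to\cR^\times$ and an isomorphism $\cP\times^{\cH}\cR\cong\cL$.

Through $\rho$, the sheaf $\cR$ is an algebra over the sheaf of group rings $S[\cH]$. Let $\cA\to\cR$ be its standard simplicial resolution by polynomial $S[\cH]$-algebras \cite[I.1.5]{Il}; this construction commutes with taking stalks. The stalks of $\cA_k$ are polynomial rings over Laurent polynomial rings over $S$, so they are flat over $S$. Put
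\[
\cB=\cA\otimes_S\cO.
\]
If $u\in U$ lies over the prime $\pp$ of $S$, then $\cR_u=R_\pp$ and $\cO_u$ is an $S_\pp$-algebra. Therefore $\cB\cong R\Lt_S\cO=F\otimes_S\cO$ in the derived category. In particular, $\pi_0\cB=\cO$ and $\pi_i\cB=0$ for $i>c$.

Let $\cJ$ be the kernel of the augmentation $\varepsilon\colon\cB\to\cO$. Then $\cB=\cO\oplus\cJ$ and $\pi_0\cJ=0$. On a stalk, $\cJ_k$ is generated by the elements $t-\varepsilon(t)$, where $t$ runs through the polynomial and Laurent variables. So Lemma~\ref{lem:quillen} applies and shows that
\[
\pi_i\cB\longrightarrow\pi_i(\cB/\cJ^{c+1})
\]
is an isomorphism for $i\leq c$. Let $\cC$ be the quotient of $\cB/\cJ^{c+1}$ by the simplicial ideal of those simplices which are annihilated by all simplicial operators into degrees $\leq c$. This is the $c$-th Postnikov section \cite[\S 8]{May}. It has the same $\pi_i$ for $i\leq c$, and $\pi_i\cC=0$ for $i>c$. Hence $\cB\to\cC$ is a quasi-isomorphism. We have $\cC=\cO\oplus\cN$, where $\cN$ is the image of $\cJ$. By construction $\cN^{c+1}=0$, and $H^1(U,\cN)=0$ by (\ref{H1}).

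Now let $h\in\cH$ act on $\cA$ as multiplication by $h^w$. Then $\cP\times^{\cH}\cA$ is a resolution of $\cL^w$ which is flat over $S$. As before, it follows that $G\otimes_Sf^*L^{-w}$ is represented by
\[
(\cP\times^{\cH}\cA)\otimes_Sf^*L^{-w}=\cP\times^{\cH}\cB.
\]
On the right, $h$ acts as multiplication by $\chi(h)^w$, where $\chi(h)=h\otimes\rho(h)^{-1}\in1+\cJ$. The map $\cP\times^{\cH}\cB\to\cP\times^{\cH}\cC$ is a quasi-isomorphism, because locally it is the map $\cB\to\cC$. Finally, Lemma~\ref{lem:log} gives $\cP\times^{\cH}\cC\cong\cC\cong F\otimes_S\cO$.
\end{proof}

\section{The case of perfect ideals}

Let $S$ be a Noetherian ring and let $I\subset S$ be a \textbf{perfect} ideal of grade $c$, which means that $R=S/I$ has projective dimension $c$. We put $\omega=\Ext^c_S(R,S)$. The dual of a projective resolution of $R$ of length $c$ is a resolution of $\omega$. Hence $\Ext^c_S(\omega,S)\cong R$, and $\omega$ is a faithful $R$-module. If $S$ is Gorenstein, then $\omega$ is a canonical module of $R$.

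\begin{Lemma}\label{lem:trace}
For $\pp\in\Spec R$, the following are equivalent:
{\rm(1)} $\tr(\omega)\not\subset\pp$; {\rm(2)} $\omega_\pp\cong R_\pp$; {\rm(3)} $\omega_\pp$ is cyclic.
\end{Lemma}

\begin{proof}
We may assume that $S$ is local and $\pp$ is maximal. Since $\omega$ is faithful, (3) implies (2), and (2) clearly implies (1). If (1) holds, then $\omega\cong R\oplus\omega'$, where $\omega'$ is zero or perfect of grade $c$. Applying $\Ext^c_S(-,S)$ gives $R\cong\omega\oplus\Ext^c_S(\omega',S)$. Thus $\omega$ is cyclic.
\end{proof}

We shall use the existence of big Cohen--Macaulay algebras \cite{HH,An}: every Noetherian local ring $(T,\qq)$ has an algebra $B$ such that $\qq B\neq B$ and a system of parameters of $T$ is a regular sequence on $B$.

\begin{Theorem}\label{thm:perfect}
Let $T$ be a Noetherian $R$-algebra and let $\qq$ be a minimal prime of $\tr(\omega)T$. If $c!\notin\qq$, then
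\[
\height\qq\leq c+2.
\]
\end{Theorem}

\begin{proof}
After localizing, we may assume that $S\to T$ is a local homomorphism and that $\qq$ is the maximal ideal of $T$. Suppose that $\dim T\geq c+3$. Let $B$ be a big Cohen--Macaulay $T$-algebra, and put $U=\Spec B\setminus V(\qq B)$. Then $H^i_\qq(B)=0$ for $i\leq c+2$, and hence $H^i(U,\cO_U)=0$ for $1\leq i\leq c+1$.

We first note that if $P$ and $P'$ are complexes of finitely generated projective $B$-modules in homological degrees $0,\dots,c$, then restriction gives a bijection
\begin{equation}\label{extend}
\Hom_{D(B)}(P,P')\longrightarrow\Hom_{D(U)}(P|_U,P'|_U).
\end{equation}
Indeed, the complex $\Hom_B(P,P')$ consists of projective modules in cohomological degrees $-c,\dots,c$, so its local cohomology with support in $\qq$ vanishes in degrees $\leq2$.

Let $F$ be the minimal free resolution of $R$ over $S$, and let $G$ be that of $\omega$. Both have length $c$. Since $\tr(\omega)T$ is $\qq$-primary, $U$ maps into the complement $W$ of $V(\tr(\omega))$. By Lemma~\ref{lem:trace}, $\omega$ is a line bundle on $W$. Let $L$ be its pullback to $U$. Theorem~\ref{thm:key}, with $w=1$, yields
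\begin{equation}\label{swap}
G\otimes_S\cO_U\cong F\otimes_SL.
\end{equation}

The differential $F_1\to F_0=S$ has entries in $I$, so $L$ is a direct summand of the right side of (\ref{swap}). By (\ref{extend}), the corresponding idempotent endomorphism of $G\otimes_S\cO_U$ extends to an idempotent endomorphism of $G\otimes_SB$ in $D(B)$. Idempotents split in $D(B)$, and a summand of a perfect complex is perfect. We therefore get a perfect complex $P$ over $B$ with $P|_U\cong L$. Its determinant \cite{KM} is an invertible $B$-module $\Lambda$ with $\Lambda|_U\cong L$.

Now (\ref{swap}) says that $G\otimes_SB$ and $F\otimes_S\Lambda$ are isomorphic on $U$. By (\ref{extend}) they are isomorphic in $D(B)$. Tensor them with the residue field of a maximal ideal of $B$ containing $\qq B$. As $F$ and $G$ are minimal, all differentials become zero, and we conclude that $\rank G_0=\rank F_0=1$. So $\omega$ is cyclic and $\tr(\omega)=R$. This contradicts $\tr(\omega)T\subset\qq$.
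\end{proof}

In particular, we obtain the inequality stated in the introduction.

\begin{Corollary}\label{cor:CM}
Let $R$ be a Cohen--Macaulay local ring of embedding codimension $c$ with a canonical module, and assume that $c!$ is invertible in $R$. Then every minimal prime of $\tr(\omega_R)$ has height at most $c+2$. In particular, if $\dim R\geq c+3$ and $R$ is Gorenstein on the punctured spectrum, then $R$ is Gorenstein.
\end{Corollary}

\begin{proof}
The completion $\widehat R$ is the quotient of a regular local ring by a perfect ideal of grade $c$, and $\tr(\omega_{\widehat R})=\tr(\omega_R)\widehat R$. Let $\pp$ be a minimal prime of $\tr(\omega_R)$ and $\qq$ a minimal prime of $\pp\widehat R$. By flatness, $\qq$ is minimal over $\tr(\omega_{\widehat R})$ and has the same height as $\pp$. Apply Theorem~\ref{thm:perfect} with $T=\widehat R$.
\end{proof}

The following consequence applies, for instance, to every subvariety of a Hilbert scheme of points of affine $c$-space.

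\begin{Corollary}\label{cor:family}
Let $A$ be a Noetherian ring in which $c!$ is invertible, and let $R$ be a finite flat $A$-algebra which is generated as an algebra by $c$ elements. Then the primes of $A$ over which the fiber is not Gorenstein form a closed set, and each of its irreducible components has codimension at most $c+2$.
\end{Corollary}

\begin{proof}
Write $R=S/I$ with $S=A[z_1,\dots,z_c]$. The Koszul complex of the elements $z_i\otimes1-1\otimes z_i$ on $S\otimes_AR$ is a projective resolution of $R$ over $S$. Its dual is the analogous resolution of $\Hom_A(R,A)$. Hence $I$ is perfect of grade $c$ and $\omega\cong\Hom_A(R,A)$. This module restricts to the canonical module on each fiber. By Lemma~\ref{lem:trace} and Nakayama's lemma, the set in question is the image of $V(\tr(\omega))$, which is closed.

Let $\pp$ be a generic point of this image, and let $\qq\supset\tr(\omega)$ lie over $\pp$. By incomparability $\qq$ is minimal over $\tr(\omega)$, and by flatness $\height\qq=\height\pp$. Now apply Theorem~\ref{thm:perfect}.
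\end{proof}

\section{The case of local rings of large depth}

The proof of Theorem~\ref{thm:perfect} used the fact that $\omega$ has a short resolution. For an arbitrary line bundle on a punctured spectrum this is not known in advance. It will be supplied by the next proposition, which is a variant for derived tensor products of results of Huneke and Wiegand \cite{HW}. Recall that over a regular local ring, $\Tor_1(A,A')=0$ implies $\Tor_i(A,A')=0$ for all $i\geq1$ when $A$ and $A'$ are finitely generated \cite{Li}. If these modules are nonzero, it then follows that $\pd(A\otimes A')=\pd A+\pd A'$. Our treatment of ramified rings follows the idea of \cite{Li}.

\begin{Proposition}\label{prop:rigid}
Let $(S,\nn)$ be a complete regular local ring of dimension $n\geq2c+3$. Let $M$ and $N$ be nonzero finitely generated $S$-modules of depth at least $2$, such that $\pd M_\pp\leq c$ and $\pd N_\pp\leq c$ for all primes $\pp\neq\nn$. If $H^2_\nn(M\Lt_SN)=0$, then $\pd M+\pd N\leq n-3$.
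\end{Proposition}

\begin{proof}
Assume first that $S=V[[X_1,\dots,X_k]]$, where $V$ is a field or a complete discrete valuation ring. Put $\delta=\dim V=n-k$ and $j=n-2$. The regular ring $T=V[[X,X']]$ has dimension $n+k$. It receives two flat local maps $\iota,\iota'$ from $S$, sending $X$ to $X$ and to $X'$. Let $y$ be the sequence $X_1-X_1',\dots,X_k-X_k'$, so that $T/(y)=S$.

Let $G$ and $G'$ be the duals of the minimal free resolutions of $M$ and $N$, and put $C=\iota^*G\otimes_T\iota'^*G'$. The top cohomology of $C$ lies in degree $\pd M+\pd N$, so we must show that $H^i(C)=0$ for $i\geq j$. By local duality,
\[
H^j(C/(y)C)=\Ext^j_S(M\Lt_SN,S)=0.
\]
Applying Nakayama's lemma to one element of $y$ at a time, we get $H^j(C)=0$. Let $Q=\Coker(C^j\to C^{j+1})$. Then $\Tor^T_1(Q,T/(y))=H^j(C/(y)C)=0$. Hence either $Q=0$ or $y$ is a regular sequence on $Q$. In both cases $\pd_TQ\leq n$.

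Suppose that $\bigoplus_{i>j}H^i(C)\neq0$, and let $\qq$ be a minimal prime of its support. Let $\pp$ and $\pp'$ be the contractions of $\qq$ along $\iota$ and $\iota'$. The top cohomology of $C_\qq$ lies in degree
\[
j+\ell=\pd M_\pp+\pd N_{\pp'},\qquad\ell\geq1.
\]
Since $j>2c$, one of the two contractions is $\nn$, say $\pp'=\nn$. As $\pd N\leq j$, we have
\begin{equation}\label{ell}
\ell\leq\pd M_\pp\leq\height\pp.
\end{equation}
Moreover $T/\qq\cong S/\pp$, so that $\height\qq=k+\height\pp$ and
\[
\depth Q_\qq\geq\height\qq-n=\height\pp-\delta.
\]
Consider the complex $Q_\qq\to C_\qq^{j+2}\to C_\qq^{j+3}\to\cdots$, with $Q_\qq$ in degree $j+1$. By the depths of its terms, its local cohomology vanishes in degrees $\leq j+\height\pp-\delta$. Its cohomology modules are the $H^i(C)_\qq$ with $i>j$. They have finite length, so they coincide with its local cohomology modules. Thus
\[
H^i(C)_\qq=0\quad\text{for }j\leq i\leq j+\height\pp-\delta.
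\]
Comparison with (\ref{ell}) leaves only the following possibility:
\[
\delta=1,\qquad\ell=\pd M_\pp=\height\pp,\qquad\pd N=j,\qquad H^{j+\ell-1}(C)_\qq=0.
\]
Then $\Ext^\ell_S(M,S)_\pp$ and $\Ext^j_S(N,S)$ are nonzero modules of finite length over $S_\pp$ and $S$. Their extensions $A$ and $A'$ to $T_\qq$ have projective dimensions $\ell$ and $n$. These are the top cohomology modules of the two factors of $C_\qq$, so $\Tor_1^{T_\qq}(A,A')$ is a quotient of $H^{j+\ell-1}(C)_\qq=0$. Consequently $\pd(A\otimes A')=\ell+n>\ell+k=\dim T_\qq$, which is impossible.

\smallskip

If $S$ is not of the form above, then by Cohen's structure theory \cite[\S 29]{Mat} there is a subring $(P,\mm)$ of that form with $S=P[X]/(g)$. Here $g$ is monic and congruent to a power of $X$ modulo $\mm$. Let $z\in S$ be the class of $X$. Since $S$ is finite and free over $P$, the assumptions on depth and on local projective dimensions also hold over $P$. The projective dimensions of $M$ and $N$ are the same over both rings. Put
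\[
Z=M\Lt_SN,\qquad Z'=M\Lt_{P[X]}N,\qquad Z''=M\Lt_PN.
\]
By the first part, it suffices to prove that $H^2_\mm(Z'')=0$.

Local duality and the inequality $n-2>2c$ show that $H^i_\mm(Z)$ and $H^i_\mm(Z'')$ have finite length for $i\leq2$. The complex $Z'$ is the cone of $\theta=z\otimes1-1\otimes z$ on $Z''$. For $i\leq2$, let $a_i$ be the length of $H^i_\mm(Z)$, and let $e_i$ be the common length of the kernel and the cokernel of $\theta$ on $H^i_\mm(Z'')$. For $i\leq1$, the length of $H^i_\mm(Z')$ is then $b_i=e_i+e_{i+1}$. These numbers vanish for $i\ll0$, and
\[
e_2=b_1-\sum_{i\leq0}(-1)^ib_i.
\]
Since $S$ is a hypersurface in $P[X]$, there is an exact triangle $Z[1]\to Z'\to Z\to Z[2]$, and so an exact sequence
\[
\cdots\to H^{i+1}_\mm(Z)\to H^i_\mm(Z')\to H^i_\mm(Z)\to H^{i+2}_\mm(Z)\to\cdots.
\]
As $a_2=0$, it gives $b_1\leq a_1$ and $\sum_{i\leq0}(-1)^ib_i=\sum_{i\leq0}(-1)^i(a_{i+1}+a_i)=a_1$. Hence $e_2=0$, that is, $\theta$ is injective on $H^2_\mm(Z'')$. But $z\otimes1$ and $1\otimes z$ commute and are roots of $g$, so $\theta$ is nilpotent on this module of finite length. Therefore $H^2_\mm(Z'')=0$.
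\end{proof}

\begin{Theorem}\label{thm:pic}
Let $(R,\mm)$ be a Noetherian local ring with punctured spectrum $U$ and residue characteristic $p$. Put $c=\edim R-\depth R$, and assume that $\depth R\geq c+3$. If $p=0$ or $p>c$, then $\Pic(U)=0$. Otherwise $\Pic(U)$ is annihilated by $m^2$, where $m$ is the largest power of $p$ dividing $c!$.
\end{Theorem}

\begin{proof}
Set $m=1$ in the first case, and let $w=m^2$. A line bundle on $U$ is trivial if and only if its module of global sections is free of rank one. This can be tested after completion. So we may assume that $R=S/I$, where $S$ is complete regular of dimension $n=\edim R\geq2c+3$. The minimal free resolution $F$ of $R$ has length $c$, and $H^i(U,\cO_U)=H^{i+1}_\mm(R)=0$ for $1\leq i\leq c+1$.

Let $L\in\Pic(U)$. Taking double duals of coherent extensions, we find finitely generated $R$-modules $M$ and $N$ of depth at least $2$ which restrict to $L^w$ and $L^{-w}$. At each nonmaximal prime of $S$ they are isomorphic to the localization of $R$, so they have projective dimension at most $c$ there. Let $G$ be the minimal free resolution of $M$ over $S$, and put $E=G\otimes_SN$. Theorem~\ref{thm:key} gives $E|_U\cong F\otimes_S\cO_U$. By (\ref{H1}),
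\[
H^2_\mm(E)\cong H^1(U,E|_U)=0.
\]
Proposition~\ref{prop:rigid} shows that $E$ has projective dimension at most $n-3$ over $S$. Hence $H^1_\mm(E)=0$, and the map $M\otimes_RN=H_0(E)\to H^0(U,E|_U)$ is surjective.

The map from $F\otimes_S\cO_U$ to its zeroth homology sheaf splits, so the same is true for $E|_U$. Thus $H^0(U,E|_U)\to H^0(U,L^w\otimes L^{-w})=R$ is surjective as well. It follows that the pairing $M\otimes_RN\to R$ is onto. Since $R$ is local, there are $s\in M$ and $t\in N$ whose product is a unit. Then $s$ trivializes $L^w$.
\end{proof}

As in \cite{HO}, this leads to criteria in which the Cohen--Macaulay property is not assumed.

\begin{Corollary}\label{cor:samuel}
Let $R$ be a quotient of a regular local ring $S$ with $\pd_SR\leq c$, and assume that $c!$ is invertible in $R$. If $R_\pp$ is factorial, respectively Gorenstein, for all primes $\pp$ with $\depth R_\pp\leq c+2$, then $R$ is factorial, respectively Gorenstein.
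\end{Corollary}

\begin{proof}
By induction on $d=\dim R$, we may assume that the property holds on the punctured spectrum $U$ and that $\depth R\geq c+3$. Since $\edim R-\depth R\leq c$, Theorem~\ref{thm:pic} shows that $R$ is parafactorial. A parafactorial ring with locally factorial punctured spectrum is factorial \cite[XI, 3.10]{SGA2}.

In the Gorenstein case, let $D$ be a dualizing complex of $R$. As $U$ is connected and $\Pic(U)=0$, we can shift $D$ so that $D|_U\cong\cO_U$. Then the local cohomology of $D$ is concentrated in degree $d$, and $H^i(D)=0$ for $i>d-\depth R$, in particular for $i>c$. The section $1$ of $D|_U$ extends to a map $R\to D$. The cohomology of its cone has finite length and lies in degrees $\leq c$, whereas the local cohomology of the cone lies in degrees $\geq c+2$. So the cone is zero, and $R$ is Gorenstein.
\end{proof}

\section{The case of normal graded rings and Hibi rings}

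Let $K$ be a perfect field of characteristic $p>0$, and let $R=K[x_1,\dots,x_n]/I$ be a graded normal domain with all $\deg x_i>0$. Put $d=\dim R$ and $c=n-d$. For a divisor class $\alpha$ of $R$, we denote by $Z(\alpha)$ the closed set of primes at which $\alpha$ is not principal. The torsion left open by Theorem~\ref{thm:pic} is excluded by the following lemma. Its proof combines Samuel's logarithmic derivatives \cite{Sa} with a dimension count in the spirit of Schneider's vanishing theorem for symmetric differentials \cite{Sc}.

\begin{Lemma}\label{lem:dlog}
Let $\alpha$ be the class of a homogeneous divisorial ideal $\mathfrak a$. If $p\alpha=0$ and every prime in $Z(\alpha)$ has height at least $c+2$, then $\alpha=0$.
\end{Lemma}

\begin{proof}
Write $\mathfrak a^{(p)}=(u)$ with $u$ homogeneous. Let $Q$ be the fraction field of $R$. Since $K$ is perfect, $\Omega_{Q/K}$ has dimension $d$. Consider the subring
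\[
A=R[dx_1,\dots,dx_n]\subset\Sym_Q(\Omega_{Q/K}).
\]
It is an affine domain of dimension $2d$. Being the quotient of $\Sym_R(\Omega_{R/K})$ by its $R$-torsion, it is graded with $\deg dx_i=\deg x_i$, and $A_0=K$.

Let $P$ be a prime of $A$, and put $\pp=P\cap R$. If $\pp\in Z(\alpha)$, then
\[
\dim A/P\leq\dim R/\pp+n\leq(d-c-2)+(d+c)=2d-2.
\]
So if $P$ has height one, then $\pp\notin Z(\alpha)$, and $u=s^pv$ for some $s\in R_\pp$ and some unit $v$ of $R_\pp$. In this case $\varphi=du/u=dv/v$ belongs to $A_P$. Height one primes of the normalization of $A$ contract to height one primes of $A$. It follows that $\varphi$ is integral over $A$.

Since $\varphi$ is homogeneous of degree zero, it is algebraic over $A_0=K$. But it is also a linear form in the polynomial ring $\Sym_Q(\Omega_{Q/K})$. Hence $du=0$. Thus $u$ is a $p$-th power in $Q$, and its $p$-th root generates $\mathfrak a$.
\end{proof}

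\begin{Theorem}\label{thm:graded}
Let $R$ be a positively graded normal Cohen--Macaulay domain of embedding codimension $c$ over a perfect field of any characteristic. If $R$ is not Gorenstein, then $\height\tr(\omega_R)\leq c+2$.
\end{Theorem}

\begin{proof}
By Theorem~\ref{thm:perfect}, we may assume that the characteristic $p$ is positive. Suppose that $\height\tr(\omega_R)\geq c+3$, and let $\kappa\neq0$ be the class of $\omega_R$. The descending chain of closed sets $Z(p^i\kappa)$ becomes stationary. Let $Z=Z(p^i\kappa)$ be its final value. A generic point $\pp$ of $Z$ would have height at least $c+3$, and $p^i\kappa$ would define a line bundle on the punctured spectrum of $R_\pp$. By Theorem~\ref{thm:pic}, some $p^j\kappa$ with $j\geq i$ would be principal at $\pp$, contrary to the choice of $Z$. So $Z$ is empty.

Graded projective modules are free, and therefore $p^i\kappa=0$. Some multiple $\alpha$ of $\kappa$ then has order exactly $p$. Since $Z(\alpha)\subset Z(\kappa)$, this contradicts Lemma~\ref{lem:dlog}.
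\end{proof}

For normal affine semigroup rings, the bound holds for each minimal prime and over every field.

\begin{Corollary}\label{cor:toric}
Let $\sigma\subset\mathbb R^d$ be a pointed rational polyhedral cone of dimension $d$ whose Hilbert basis has $n$ elements, and let $R=K[\sigma\cap\ZZ^d]$ for a field $K$. Then every minimal prime of $\tr(\omega_R)$ has height at most $n-d+2$. In particular, if $R$ is Gorenstein on the punctured spectrum but not Gorenstein, then $n\geq2d-2$.
\end{Corollary}

\begin{proof}
The modules $\omega_R$ and $\omega_R^{-1}$, and hence their product $\tr(\omega_R)$, are spanned by sets of monomials which depend only on $\sigma$; see \cite[Section 4]{HMP}. The minimal primes of $\tr(\omega_R)$ thus correspond to faces of $\sigma$ which do not depend on $K$, and their heights are the codimensions of these faces. So we may take $K=\QQ$ and apply Theorem~\ref{thm:perfect}.
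\end{proof}

The following example shows that the numerical bounds cannot be improved.

\begin{Example}\label{ex:hibi}
Let $c\geq2$, and let $P$ be the disjoint union of a chain with $c$ elements and a single point. The poset $P$ has $2(c+1)$ poset ideals, so the Hibi ring $R=K[P]$ has dimension $c+2$ and embedding codimension $c$. It is the homogeneous coordinate ring of the Segre variety $\mathbb P^1\times\mathbb P^c$. By \cite[Theorem 3.4]{HMP}, we have $\tr(\omega_R)=\mm^{c-1}$, where $\mm$ is the graded maximal ideal. This ideal has height $c+2$. Also, $\omega_R$ defines a nontrivial line bundle on the punctured spectrum of $R_\mm$, a ring of codepth $c$ and depth $c+2$.
\end{Example}

\begin{Corollary}\label{cor:triples}
Let $c\geq2$, and let $K$ be an infinite field in which $c!\neq0$. There is a non-Gorenstein standard graded Cohen--Macaulay $K$-algebra $R$ of dimension $d$ and embedding codimension $c$ with $\height\tr(\omega_R)=h$ if and only if
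\[
0\leq h\leq\min\{d,c+2\}.
\]
\end{Corollary}

\begin{proof}
The condition is necessary by Theorem~\ref{thm:perfect}. Conversely, divide the ring of Example~\ref{ex:hibi} by $c+2-h$ general linear forms. The quotient is Cohen--Macaulay of dimension $h$ and embedding codimension $c$, and it is not Gorenstein. By Bertini's theorem it is regular on the punctured spectrum, so its canonical trace has height $h$. Adjoining $d-h$ variables gives the required algebra.
\end{proof}

\begin{thebibliography}{SGA2}

\bibitem[An]{An} Y. Andr\'e, \emph{La conjecture du facteur direct}, Publ. Math. IH\'ES 127 (2018), 71--93.

\bibitem[AC]{AC} D. Arinkin and A. C\u ald\u araru, \emph{When is the self-intersection of a subvariety a fibration?}, Adv. Math. 231 (2012), 815--842.

\bibitem[ArC]{ArC} E. Arrondo and J. Caravantes, \emph{On the Picard group of low-codimension subvarieties}, arXiv:math/0511267.

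\bibitem[DT]{DT} H. Dao and S. Takagi, \emph{On the relationship between depth and cohomological dimension}, Compos. Math. 152 (2016), 876--888.

\bibitem[EN]{EN} J. A. Eagon and D. G. Northcott, \emph{Ideals defined by matrices and a certain complex associated with them}, Proc. Roy. Soc. London Ser. A 269 (1962), 188--204.

\bibitem[Fa]{Fa} G. Faltings, \emph{A contribution to the theory of formal meromorphic functions}, Nagoya Math. J. 77 (1980), 99--106.

\bibitem[SGA2]{SGA2} A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.

\bibitem[HO]{HO} R. Hartshorne and A. Ogus, \emph{On the factoriality of local rings of small embedding codimension}, Comm. Algebra 1 (1974), 415--437.

\bibitem[HHS]{HHS} J. Herzog, T. Hibi and D. I. Stamate, \emph{The trace of the canonical module}, Israel J. Math. 233 (2019), 133--165.

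\bibitem[HMP]{HMP} J. Herzog, F. Mohammadi and J. Page, \emph{Measuring the non-Gorenstein locus of Hibi rings and normal affine semigroup rings}, J. Algebra 540 (2019), 78--99.

\bibitem[HH]{HH} M. Hochster and C. Huneke, \emph{Applications of the existence of big Cohen--Macaulay algebras}, Adv. Math. 113 (1995), 45--117.

\bibitem[HU]{HU} C. Huneke and B. Ulrich, \emph{The structure of linkage}, Ann. of Math. 126 (1987), 277--334.

\bibitem[HW]{HW} C. Huneke and R. Wiegand, \emph{Tensor products of modules, rigidity and local cohomology}, Math. Scand. 81 (1997), 161--183.

\bibitem[Il]{Il} L. Illusie, \emph{Complexe cotangent et d\'eformations I}, Lecture Notes in Math. 239, Springer, 1971.

\bibitem[KM]{KM} F. Knudsen and D. Mumford, \emph{The projectivity of the moduli space of stable curves I}, Math. Scand. 39 (1976), 19--55.

\bibitem[Li]{Li} S. Lichtenbaum, \emph{On the vanishing of Tor in regular local rings}, Illinois J. Math. 10 (1966), 220--226.

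\bibitem[Ly]{Ly} G. Lyubeznik, \emph{\'Etale cohomological dimension of algebraic varieties}, Ann. of Math. 137 (1993), 71--128.

\bibitem[Mat]{Mat} H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[May]{May} J. P. May, \emph{Simplicial objects in algebraic topology}, Van Nostrand, 1967.

\bibitem[Og]{Og} A. Ogus, \emph{Local cohomological dimension of algebraic varieties}, Ann. of Math. 98 (1973), 327--365.

\bibitem[Qu]{Qu} D. Quillen, \emph{On the (co-)homology of commutative rings}, Proc. Sympos. Pure Math. 17, Amer. Math. Soc., 1970, 65--87.

\bibitem[Sa]{Sa} P. Samuel, \emph{Classes de diviseurs et d\'eriv\'ees logarithmiques}, Topology 3 (1964), 81--96.

\bibitem[Sc]{Sc} M. Schneider, \emph{Symmetric differential forms as embedding obstructions and vanishing theorems}, J. Algebraic Geom. 1 (1992), 175--181.

\end{thebibliography}

\end{document}
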